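\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\CWP}{\mathrm{CWP}}
\newcommand{\CMP}{\mathrm{CMP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Compressed words, actions on trees, and polynomially growing automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
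We prove a combination theorem for the compressed word problem in groups acting on trees with infinite edge stabilizers.
It covers, in randomized polynomial time, extensions of centralizers of arbitrary groups and all splittings over virtual retracts.
We use it to show that if $\Gamma$ is a finitely generated group of polynomially growing automorphisms of a free group $F$,
then the compressed word problem in $F\rtimes\Gamma$ is decidable in deterministic polynomial time.
These groups need not be linear. Adding one non-injective endomorphism can make the problem $\PSPACE$-complete.
\end{abstract}

\tableofcontents

\section{Preliminaries}

The \emph{compressed word problem} $\CWP(G)$ of a finitely generated group $G$ is the word problem with the input word given by a
straight-line program. It controls the ordinary word problem of $\Aut(G)$. Schleimer \cite{Sch08} used this, with the algorithms of
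Plandowski \cite{Pla94} and Lohrey \cite{Loh06}, to solve the word problem of $\Aut(F_n)$ in polynomial time.
Macdonald \cite{Mac10} did the same for finitely generated fully residually free groups (\F-groups), by solving the compressed word
problem in iterated extensions of centralizers of a free group. Polynomial time algorithms for the compressed word problem have since
been found for hyperbolic groups \cite{HLS24} and for groups hyperbolic relative to free abelian subgroups \cite{HR22}.

This work leaves two questions. The first is which splittings preserve the complexity of the compressed word problem.
Macdonald's proof depends on the big powers property of the base group. For arbitrary vertex groups there are transfer theorems for
free products \cite{LS07}, for finite edge groups \cite{HL11} and for graph products \cite{HLM12}. For cyclic edge groups,
\cite{Loh21} treats words in which only the elements of vertex groups are compressed.
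The second question is whether groups of automorphisms themselves have an easy compressed word problem.

We prove a combination theorem for infinite edge groups that assumes no hyperbolicity, malnormality or linearity
(Theorem~\ref{Thm:Tree}). By this theorem, the class of groups with compressed word problem in $\BPP$ is closed under all extensions
of centralizers and all splittings over virtual retracts. We then answer the second question for all finitely generated polynomially
growing subgroups of $\Aut(F_n)$ and $\Out(F_n)$, with a deterministic algorithm (Theorem~\ref{Thm:Kolchin}). These include the
non-linear group of Formanek and Procesi \cite{FP92}. Finally, we show that the corresponding problem for endomorphisms can be
$\PSPACE$-complete (Theorem~\ref{Thm:End}). We do not settle the compressed word problem for the whole group $\Aut(F_n)$, $n\geq 3$.

The main tool is a version of Plandowski's algorithm for programs in which a group acts on the letters
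(Theorem~\ref{Thm:Equality}).

\subsection{Compressed elements}

A \emph{straight-line program} (SLP) is a list of non-terminals, each producing either a single letter or the concatenation of two
earlier non-terminals. A \emph{compressed element} of a finitely generated group is a non-terminal of an SLP over a fixed finite
symmetric generating set. For $H\leq G$, the \emph{compressed membership problem} $\CMP(G,H)$ asks whether a compressed element of $G$
lies in $H$.

Our algorithms keep one SLP for each group involved, and append to it. With every non-terminal we store another for its inverse.
A product then costs $O(1)$ new non-terminals and a $k$-th power costs $O(\log |k|)$. To apply a fixed homomorphism we keep a copy
of the SLP in which the generators are replaced by their images.

\emph{Reduces} refers to deterministic polynomial time Turing reductions. A \emph{randomized reduction} may also toss coins and err with
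probability at most $1/3$. Both kinds are transitive, and both preserve membership in $\BPP$. The following facts are standard;
see \cite{LS07,Loh14}.

\begin{lemma}\label{Lem:Standard}
Let all groups below be finitely generated.
\begin{enumerate}
\item If $G$ embeds in $G_1\times G_2$, then $\CWP(G)$ reduces to $\CWP(G_1)$ and $\CWP(G_2)$.
\item If $K$ has finite index in $G$, then in polynomial time one can decide whether a compressed element of $G$ lies in $K$ and, if so,
rewrite it over the generators of $K$. Hence $\CWP(G)$ reduces to $\CWP(K)$.
\item The word problem of a finitely generated subgroup of $\Aut(G)$ reduces to $\CWP(G)$.
\item If $G$ is linear, then $\CWP(G)$ is in $\mathsf{coRP}\subseteq\BPP$.
\end{enumerate}
\end{lemma}

\subsection{Free groups and their automorphisms}

We use two published results on free groups. The first is Lee's refinement \cite{Lee02} of Ivanov's C-test words \cite{Iva98}.
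Lee constructs a word $\omega(x_1,\ldots,x_4)$ with the following properties. A $4$-tuple in a free group has value $1$ only if it
generates a cyclic subgroup, and two $4$-tuples with the same non-trivial value are simultaneously conjugate. Two non-commuting
elements of a free group have trivial common centralizer, so we obtain the following.

\begin{lemma}[Ivanov, Lee]\label{Lem:Pairing}
If $y_1,y_2$ are non-commuting elements of a free group $F$, then the map $F\times F\to F$, $(u,v)\mapsto\omega(y_1,y_2,u,v)$, is injective.
\end{lemma}

A \emph{one-edge free splitting} of a group $F$ is a decomposition $F=A*B$ or $F=A*\langle z\rangle$, with $A,B\neq 1$.
We regard the second as an HNN-extension of $A$ over the trivial group. An automorphism $\gamma$ \emph{preserves} the splitting if
the Bass--Serre tree has an automorphism $t_\gamma$ such that $t_\gamma(wx)=\gamma(w)t_\gamma(x)$ for all $w\in F$ and all vertices $x$.

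An automorphism $\gamma$ of the free group $F_n$ is \emph{polynomially growing} if, for every $w\in F_n$, the cyclically reduced length of
$\gamma^k(w)$ is bounded by a polynomial in $k$. This depends only on the outer class of $\gamma$, and it passes to the restriction of
$\gamma$ to an invariant free factor. A group of automorphisms is polynomially growing if all its elements are. An example is the
group of all automorphisms $x_i\mapsto u_ix_iv_i$ with $u_i,v_i\in\langle x_1,\ldots,x_{i-1}\rangle$.

\begin{lemma}[Bestvina, Feighn, Handel]\label{Lem:BFH}
Let $n\geq 2$. Every finitely generated polynomially growing subgroup of $\Aut(F_n)$ has a subgroup of finite index that preserves a
one-edge free splitting.
\end{lemma}

Indeed, by Proposition~3.5 and Theorem~5.1 of \cite{BFH05}, a subgroup of finite index fixes a non-trivial simplicial $F_n$-tree with trivial edge
stabilizers. We may take the tree to be minimal, pass to the subgroup that preserves each orbit of edges, and collapse all orbits but one.

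\section{Twisted straight-line programs}

Let a finitely generated group $G$ act on a set $X$, which may be infinite. Then $G$ acts on words over $X$ letter by letter.
We number the positions of a word $u$ from $0$, and write $u[0,t)$ for its prefix of length $t$.

\begin{definition}
A \emph{twisted program} over $X$ is a list of non-terminals $A_1,\ldots,A_m$, each with a production
\[
A_i\to x \qquad\mbox{or}\qquad A_i\to (gA_j)(hA_k),
\]
where $x\in X$, $j,k<i$, and $g,h$ are compressed elements of $G$. The word $w_{A_i}$ is $x$ in the first case, and the
concatenation of $gw_{A_j}$ and $hw_{A_k}$ in the second.
\end{definition}

The letters $x$ in the productions are called \emph{terminals}, and are given by finite names. The input size includes these names and the
SLP for the group elements. Every $w_A$ is non-empty and has length less than $2^m$. The \emph{height} of $A$ is the height of its production tree.

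\begin{example}
Let $\Z$ act on itself by translation. The productions $A_0\to 0$ and $A_{i+1}\to (0+A_i)(2^i+A_i)$ give
$w_{A_n}=0,1,\ldots,2^n-1$. Such words occur in semidirect products. Let $\psi\in\Aut(F(a,x))$ fix $a$ and send $x$ to $xa$, and set $U_0=x$ and
$U_{i+1}=U_i\,\psi^{2^i}(U_i)$. Then
\[
U_n=x\cdot xa\cdot xa^2\cdots xa^{2^n-1}
\]
has an SLP of size $O(n)$ in $F(a,x)\rtimes\langle\psi\rangle$. An SLP for its reduced word has at least $2^n-1$ non-terminals, because
each production accounts for at most one of the subwords $xa^kx$. So Lohrey's algorithm cannot be applied to $U_n$.
\end{example}

Lengths are computed as for ordinary SLPs. By descending the production tree of $A$, we can write any letter $w_A[i]$ as $gx$ with $x$ a terminal.
In the same way we can write any non-empty prefix or suffix of $w_A$ as $gw_{A'}$, where the height of $A'$ is at most that of $A$.
If $A$ has height $t$, each of these operations adds $O(t)$ non-terminals to the twisted program and to the SLP for $G$.

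We consider two problems, in which $g$ is a compressed element of $G$.
The \emph{letter problem} asks whether $gx=y$, for terminals $x,y$.
The \emph{fixed word problem} asks whether $gw_A=w_A$, for a non-terminal $A$.
Since $g$ fixes $hw_{A'}$ if and only if $h^{-1}gh$ fixes $w_{A'}$, an algorithm for the second problem also decides whether $g$ fixes a given prefix of $w_A$.
The goal of this section is the following theorem, together with two solutions of the fixed word problem.

\begin{theorem}\label{Thm:Equality}
Deciding whether $w_A=gw_B$, and computing the length of the longest common prefix of $w_A$ and $gw_B$, both reduce to the letter problem
and the fixed word problem.
\end{theorem}

\subsection{Fixed words}

The first solution uses the random subproducts of Babai, Cooperman, Finkelstein, Luks and Seress \cite{BCFLS95}.

\begin{lemma}\label{Lem:Random}
There is a randomized reduction of the fixed word problem to the letter problem.
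\end{lemma}
\begin{proof}
Let $S_A\leq G$ be the stabilizer of $w_A$. If $A\to(hB)(kC)$, then
\[
y\in S_A\iff h^{-1}yh\in S_B \mbox{ and } k^{-1}yk\in S_C .
\]
Attach a list $L_A$ of compressed elements to each non-terminal $A$. Initially the list of the given non-terminal holds $g$, and the
others are empty. Put $t=m+2$ and process $A_m,\ldots,A_1$ in this order.

If $A\to x$, test whether every element of $L_A$ fixes $x$, and reject if one does not.
If $A\to(hB)(kC)$ and $L_A=(g_1,\ldots,g_s)$, form $t$ independent products
$y=g_1^{\epsilon_1}\cdots g_s^{\epsilon_s}$, with $\epsilon_1,\ldots,\epsilon_s\in\{0,1\}$ uniformly random.
For each of them, add $h^{-1}yh$ to $L_B$ and $k^{-1}yk$ to $L_C$. Accept if no test fails.
No list has more than $2mt+1$ entries, so this takes polynomial time.

If $g$ fixes the given word, then $L_A\subseteq S_A$ for every $A$, and we accept.
Suppose instead that $L_A\not\subseteq S_A$, and let $g_j$ be its first entry outside $S_A$. Fix all $\epsilon_i$ with $i\neq j$.
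The two possible values of $y$ are $uv$ and $ug_jv$ with $u\in S_A$, and they cannot both lie in $S_A$.
So, with probability at least $1-2^{-t}$, we get $L_B\not\subseteq S_B$ or $L_C\not\subseteq S_C$.
After at most $m$ such steps we reach a terminal and reject. The error probability is at most $m2^{-t}<1/3$.
\end{proof}

The second solution is deterministic. It combines letters rather than group elements.

\begin{lemma}\label{Lem:Deterministic}
Let $X$ be a finite disjoint union of coset spaces $P/H$, where each $P$ is finitely generated, $G$ acts on $P/H$ through a homomorphism $r:G\to P$,
and cosets are named by compressed elements of $P$. Suppose that each $H$ is either trivial or the image of a retraction $\rho:P\to H$ with free kernel.
Then the letter problem and the fixed word problem reduce to the problems $\CWP(P)$.
\end{lemma}
\begin{proof}
Membership of $p$ in a retract is the equation $\rho(p)=p$. This solves the letter problem.

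For the fixed word problem we treat each coset space $P/H$ separately. For every non-terminal $A$ we compute a set $Z_A$ of at most four cosets,
having the same pointwise stabilizer in $P$ as the set of letters of $w_A$ that lie in $P/H$. It then suffices to test whether $r(g)$ fixes each element of $Z_A$.
If $A\to(hB)(kC)$, the set $r(h)Z_B\cup r(k)Z_C$ has the right stabilizer and at most eight elements.
So we need only shrink a set $\{z_0,\ldots,z_s\}$ with $s\geq 4$ without changing its pointwise stabilizer.
If $H=1$, all points have trivial stabilizer and we keep $z_0$.

Otherwise, identify $P/H$ with the free group $N=\ker\rho$ by $pH\mapsto p\rho(p)^{-1}$. The action becomes $q\cdot z=qz\rho(q)^{-1}$. Hence
\[
(q\cdot z_0)^{-1}(q\cdot z_i)=\varphi_q(z_0^{-1}z_i),
\]
where $\varphi_q\in\Aut(N)$ is conjugation by $\rho(q)$. An element $q$ that fixes $z_0$ therefore fixes $z_i$ if and only if $\varphi_q$ fixes $y_i=z_0^{-1}z_i$.
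Using $\CWP(P)$, find which of the $y_i$ are trivial and which pairs commute.

If they all commute, they lie in a cyclic group. Roots in $N$ are unique, so an automorphism that fixes one non-trivial $y_i$ fixes all of them.
We keep $z_0$ and one $z_i$ with $y_i\neq 1$, if there is one.

If not, renumber so that $[y_1,y_2]\neq 1$, and replace $z_{s-1}$ and $z_s$ by the single element $z_0\,\omega(y_1,y_2,y_{s-1},y_s)$.
By Lemma~\ref{Lem:Pairing}, an automorphism that fixes $y_1$ and $y_2$ fixes $\omega(y_1,y_2,y_{s-1},y_s)$ if and only if it fixes $y_{s-1}$ and $y_s$.

The homomorphisms $r$ and $\rho r$ are applied only to the input SLP for $G$, and $\rho$ only to the names of the terminals.
After that, each $Z_A$ costs $O(1)$ new non-terminals.
\end{proof}

\subsection{Periods}

Let $u$ be a word of length $\ell$. A pair $(p,h)$, with $p\geq 0$ and $h\in G$, is a \emph{period} of $u$ if
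\[
u[i+p]=h\,u[i]\qquad\mbox{for } 0\leq i<\ell-p .
\]
Plandowski's algorithm replaces two periods by their greatest common divisor. We cannot do this directly, because the
group elements need not commute. The next lemma is a substitute.

\begin{lemma}\label{Lem:Periods}
Let $\ell<2^m$, and let $(p_1,h_1),\ldots,(p_s,h_s)$ be pairs with $0\leq p_j\leq \ell/(6m)$ and $h_j$ compressed.
In polynomial time one can select at most $m$ of the pairs and compute at most $2s$ conditions of the form ``$g$ fixes $u[0,t)$'',
with the following property. For every word $u$ of length $\ell$, all $s$ pairs are periods of $u$ if and only if the selected pairs are periods of $u$ and the
conditions hold.
\end{lemma}
\begin{proof}
A pair $(0,h)$ is itself such a condition, so assume that all $p_j$ are positive. Let $R=\max_j p_j$.
Select the first pair. Going through the others in order, select $(p_j,h_j)$ if $p_j$ is not a multiple of the greatest common divisor of the numbers selected so far.
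Each selection at least halves this divisor, so at most $m$ pairs are selected. The final divisor $d$ divides every $p_j$.
Assume from now on that the selected pairs are periods of $u$.

Suppose that $(p,h)$ and $(q,k)$ are periods of $u[0,t)$, and that $p=cq+p'$ with $c\geq 1$ and $0\leq p'<q$. For $i<t-p$ we have
\[
h\,u[i]=u[i+p]=k^c\,u[i+p'] .
\]
So $(q,k)$ and $(p',k^{-c}h)$ are periods of $u[0,t-p)$. In the Euclidean algorithm each dividend is at most half of the dividend two steps before it.
For $p,q\leq R$ the dividends therefore sum to at most $4R$, and we obtain a period $(\gcd(p,q),\ast)$ of $u[0,t-4R)$.
Doing this for the selected pairs in turn, we compute a compressed element $f$, independent of $u$, such that $(d,f)$ is a period of $u[0,\ell-4mR)$.
Note that $\ell-4mR\geq 2R$.

Fix a selected pair $(q,k)$. For each pair $(p,h)$ that was not selected, output the conditions
\begin{enumerate}
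\item $f^{-p/d}h$ fixes $u[0,q)$,
\item $h^{-1}k^{-1}hk$ fixes $u[0,\ell-p-q)$.
\end{enumerate}
For $i<q$ we have $i+p<2R$, so $u[i+p]=f^{p/d}u[i]$. Thus (i) says that $u[i+p]=h\,u[i]$ for $i<q$.
Condition (ii) says that $hk\,u[i]=kh\,u[i]$ for $i<\ell-p-q$.

If $(p,h)$ is a period, then (i) holds, and (ii) holds because both sides equal $u[i+p+q]$.
Conversely, assume (i) and (ii). If $u[i+p]=h\,u[i]$ and $i+q<\ell-p$, then
\[
u[i+q+p]=k\,u[i+p]=kh\,u[i]=hk\,u[i]=h\,u[i+q].
\]
By induction, starting from (i), the pair $(p,h)$ is a period.
\end{proof}

\subsection{Algorithm for equality}

\begin{proof}[Proof of Theorem~\ref{Thm:Equality}]
The longest common prefix is found by binary search, so it suffices to decide equality. We follow Plandowski's scheme of splitting and
compacting assertions; see the exposition in \cite{Sch08}.

An \emph{assertion} is a tuple $(A,B,d,g)$ with $d\in\Z$. It states that $w_A[i+d]=g\,w_B[i]$ whenever both sides are defined.
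We discard it if there is no such $i$, and we identify it with $(B,A,-d,g^{-1})$.
Up to this identification, every assertion is of one of two kinds:
\begin{itemize}
\item an \emph{overlap}, with $d\geq 0$ and $d+|w_B|\geq|w_A|$, whose \emph{length} is $|w_A|-d$;
\item an \emph{inclusion}, with $d>0$ and $d+|w_B|<|w_A|$.
\end{itemize}
We check that the two given words have the same length and start from the assertion $(A,B,0,g)$. We then alternate two operations.
Each either rejects correctly or replaces the current set of assertions by an equivalent set.

\emph{Splitting.} Among the non-terminals in the current assertions, choose $C$ with $|w_C|$ maximal. If $|w_C|=1$, all assertions are instances of the
letter problem and we are done. Otherwise $C\to(hC')(kC'')$. Replace each assertion $(C,B,d,g)$ by
\[
(C',B,d,h^{-1}g)\qquad\mbox{and}\qquad (C'',B,d-|w_{C'}|,k^{-1}g),
\]
and likewise where $C$ is the second entry. The non-terminal $C$ never reappears, so there are at most $m$ rounds.

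\emph{Compacting.} Fix an ordered pair $(A,B)$ and consider its overlaps. Let a longest one have length $\ell$ and group element $g_0$, and put $u=w_B[0,\ell)$.
This overlap states that $w_A$ ends with $g_0u$. If it is true, then an overlap of length $\ell-p$ with group element $g$ is true exactly when $(p,g_0^{-1}g)$ is a
period of $u$. Apply Lemma~\ref{Lem:Periods} to all the overlaps with $p\leq\ell/(6m)$. Test the resulting conditions with the fixed word problem, and reject if one fails.
Of these overlaps, keep only the longest one and the selected ones. Then repeat with the overlaps that have $p>\ell/(6m)$.

The greatest length not yet treated is at least halved by every $6m$ repetitions. So there are at most $6m^2$ repetitions, and at most $6m^2(m+1)\leq 12m^3$ overlaps are kept for
the pair $(A,B)$. After compacting all pairs we have at most $K=12m^5$ overlaps.

It remains to count inclusions. Splitting turns an overlap into at most four assertions. If $C$ occurs in an inclusion then, by maximality, it occurs only as the longer word.
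That inclusion becomes either one assertion or two overlaps. So the number of inclusions grows by at most $4K$ in each round, and there are never more than $4K+8mK$ assertions.
The number of group operations is therefore polynomial in $m$, and the algorithm runs in polynomial time.
\end{proof}

\section{The compressed word problem for groups acting on trees}

Let a finitely generated group $G$ act on a tree $T$, without inversions and with finitely many orbits of edges.
Choose a set $V$ of representatives for the orbits of vertices, and a set $E$ of representatives for the orbits of oriented edges, each with its origin in $V$.
We write $G_v$ and $G_e$ for stabilizers. Our combination theorem is as follows.

\begin{theorem}\label{Thm:Tree}
Suppose that for each $v\in V$ there is an embedding $\iota_v$ of $G_v$ in a finitely generated group $P_v$. Suppose also that for each $e\in E$, with origin $v$,
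the restriction of $\iota_v$ to $G_e$ extends to a homomorphism $r_e:G\to P_v$. Put $H_e=\iota_v(G_e)$.
\begin{enumerate}
\item There is a randomized reduction of $\CWP(G)$ to the problems $\CWP(P_v)$ and $\CMP(P_v,H_e)$.
\item If every $H_e$ is the image of a retraction of $P_v$ with free kernel, then $\CWP(G)$ reduces deterministically to the problems $\CWP(P_v)$.
\end{enumerate}
\end{theorem}

The hypothesis holds when some homomorphism $G\to P$ is injective on the vertex groups. It also holds, with $P_v=G_v$, when the edge groups are retracts of $G$.
The edge groups need not be finitely generated in the first case.

\subsection{Turns and colours}

We first enlarge $T$. Fix $v_0\in V$, and for each $g\in G$ attach a new leaf $g\ast$ to the vertex $gv_0$. Then $G$ acts freely on the new leaves, so
$g=1$ if and only if $g\ast=\ast$. Add $\ast$ to $V$, with $P_\ast=1$. Add both orientations of the edge at $\ast$ to $E$, with $r_e$ and $H_e$ trivial.

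A \emph{turn} is an ordered pair $(f,f')$ of distinct oriented edges with the same origin. Every turn can be written as
\begin{equation}\label{Eqn:Turn}
(f,f')=(ge,\;gke'),
\end{equation}
where $e,e'\in E$ have the same origin $v$, $g\in G$ and $k\in G_v$. The edges $e,e'$ are determined by the turn.
A \emph{name} for the turn is a tuple $(g,k,p;e,e')$, in which $g$ and $k$ are compressed elements of $G$ and $p$ is a compressed element of $P_v$ equal to $\iota_v(k)$.
Replacing $g$ by $hg$ gives a name for the translate of the turn by $h$.

Let $X$ be the disjoint union, over all such pairs $(e,e')$, of the coset spaces $P_v/H_{e'}$. Let $G$ act on the space indexed by $(e,e')$ through $r_e$.
The \emph{colour} of the turn (\ref{Eqn:Turn}) is the point
\[
\chi(f,f')=r_e(g)\,\iota_v(k)\,H_{e'}
\]
of that space. Colourings that separate neighbouring edges are used for uncompressed word problems in \cite{DK13,Wei16}. Here we need the colouring to be equivariant.

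\begin{lemma}\label{Lem:Colour}
The map $\chi$ is well defined and $G$-equivariant. If $\chi(f,f')=\chi(f,f'')$, then $f'=f''$.
\end{lemma}
\begin{proof}
Suppose that $(g_1,k_1)$ gives the same turn as $(g,k)$ in (\ref{Eqn:Turn}). Then $g_1=gc$ with $c\in G_e$, and $ck_1\in kG_{e'}$. Since $r_e(c)=\iota_v(c)$, we get
\[
r_e(g_1)\iota_v(k_1)H_{e'}=r_e(g)\iota_v(ck_1)H_{e'}=r_e(g)\iota_v(k)H_{e'} .
\]
Equivariance is clear. Now let $\chi(f,f')=\chi(f,f'')$. The two colours lie in the same coset space, so we can write $f=ge$, $f'=gke'$ and $f''=gk_1e'$.
Then $\iota_v(k)H_{e'}=\iota_v(k_1)H_{e'}$. As $\iota_v$ is injective, $kG_{e'}=k_1G_{e'}$, and so $f'=f''$.
\end{proof}

\subsection{Algorithm for the compressed word problem}

For $y\neq 1$, let $f_0f_1\cdots f_s$ be the geodesic from $\ast$ to $y\ast$. It has at least two edges. Let $W(y)$ be its sequence of turns,
\[
W(y)=(\bar f_0,f_1)\,(\bar f_1,f_2)\cdots(\bar f_{s-1},f_s),
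\]
where $\bar f$ is the reverse of $f$.

\begin{proof}[Proof of Theorem~\ref{Thm:Tree}]
Let the input SLP have $n$ non-terminals, including those for inverses. We go through them in order. For each, with value $y$, we decide whether $y=1$.
If it is not, we represent $W(y)$ as a translate of a word produced by a twisted program over the set of turns.
For the generators of $G$ this is a fixed finite amount of data.

Consider a non-terminal with value $yz$, where $y^{\pm1}$ and $z^{\pm1}$ have been treated. We may assume that $y,z\neq 1$. Put $\alpha=W(y^{-1})$ and $\beta=W(z)$.
Replacing each terminal by its colour gives twisted programs over $X$ for $\chi(\alpha)$ and $\chi(\beta)$.
Use Theorem~\ref{Thm:Equality} to compute the length $j$ of their longest common prefix.
The two geodesics start with the same edge, since $\ast$ is a leaf. By Lemma~\ref{Lem:Colour} and induction along the geodesics, $j$ is also the length of the longest common prefix of $\alpha$ and $\beta$.

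If $j=\min(|\alpha|,|\beta|)$, then one geodesic is an initial segment of the other. It ends at a leaf, so the two are equal, and $yz=1$.

Otherwise $\alpha[j]=(f,f')$ and $\beta[j]=(f,f'')$ with $f'\neq f''$. The geodesic from $y^{-1}\ast$ to $z\ast$ runs backwards along the first geodesic, takes the turn $(f',f'')$,
and continues along the second. Translating by $y$, we see that $yz\neq 1$ and that $W(yz)$ is the concatenation of
\begin{itemize}
\item $W(y)$ without its last $j+1$ turns,
\item the turn $y\cdot(f',f'')$,
\item $y\cdot\beta$ without its first $j+1$ turns.
\end{itemize}
We need a name for the middle turn. Find names $(g,k,p;e,e')$ for $\alpha[j]$ and $(g_1,k_1,p_1;e,e'')$ for $\beta[j]$.
The element $c=g^{-1}g_1$ lies in $G_e$, so $\iota_v(c)=r_e(c)$. Therefore
\[
\bigl(ygk,\;\;k^{-1}ck_1,\;\;p^{-1}r_e(c)p_1;\;\;e',e''\bigr)
\]
is a name for $y\cdot(f',f'')$.

We now bound the sizes. Everything appended during the computation of $j$ is discarded once $j$ is known.
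Each step increases the height by at most two, so all heights are $O(n)$. Each step thus adds $O(n)$ non-terminals to the twisted program and to the SLP for $G$.
The SLP for $P_v$ consists of one copy of the SLP for $G$ for each homomorphism $r_e$, and $O(1)$ further non-terminals for each step.
The SLP for $G$ never refers to the SLP for $P_v$. So all the programs have size $O(n^2)$.

We have reduced $\CWP(G)$ to the letter problem and the fixed word problem for $X$. An instance of the letter problem is an instance of $\CMP(P_v,H_{e'})$, which is
$\CWP(P_v)$ for the new edges. Part (i) follows from Lemma~\ref{Lem:Random}: repeat each test enough times to make the total error less than $1/3$, and stop the
algorithm if it exceeds the time bound for an error-free run. Part (ii) follows from Lemma~\ref{Lem:Deterministic}.
\end{proof}

\subsection{Extensions of centralizers and other splittings}

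\begin{corollary}\label{Cor:Centralizer}
Let $G$ and $B\neq 1$ be finitely generated, let $H$ be any subgroup of $G$, and let $G'=G*_H(H\times B)$.
There is a randomized reduction of $\CWP(G')$ to $\CWP(G)$, $\CWP(B)$ and $\CMP(G,H)$, and each of these three problems reduces to $\CWP(G')$.
In particular, if $H$ is the centralizer of a finite subset of $G$, and $\CWP(G)$ and $\CWP(B)$ are in $\BPP$, then so is $\CWP(G')$.
\end{corollary}
\begin{proof}
The natural map $G'\to G\times B$ is injective on both vertex groups, so Theorem~\ref{Thm:Tree}(i) applies with $P_v=G\times B$.
For the converse, fix $1\neq b\in B$. An element $g\in G$ lies in $H$ if and only if $[g,b]=1$ in $G'$.
Finally, membership in the centralizer of a finite set is decided by finitely many commutators.
\end{proof}

Thus, at the price of randomization, the free base group in \cite{Mac10} may be replaced by any group with compressed word problem in $\BPP$.
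Recall that a \emph{virtual retract} of $G$ is a retract of a subgroup of finite index.

\begin{corollary}
Let $G$ be the fundamental group of a finite graph of finitely generated groups, in which every edge group is a virtual retract of $G$.
Then there is a randomized reduction of $\CWP(G)$ to the compressed word problems of the vertex groups.
\end{corollary}
\begin{proof}
There is a normal subgroup $K$ of finite index in $G$ such that, for every edge $e$ of the Bass--Serre tree, a retraction $\rho_e$ onto $G_e$ is defined on a subgroup containing $K$.
Apply Theorem~\ref{Thm:Tree}(i) to $K$, with $P_v=G_v$, with $\iota_v$ the inclusion, and with $r_e$ the restriction of $\rho_e$.
An element $p\in G_v$ lies in $K\cap G_e$ if and only if $p\in K$ and $\rho_e(p)=p$. By Lemma~\ref{Lem:Standard}(ii), this test reduces to $\CWP(G_v)$, and $\CWP(G)$ reduces to $\CWP(K)$.
\end{proof}

The theorem also applies to groups that are not residually finite. For Baumslag--Solitar groups, the logarithmic space algorithm of \cite{Wei16} places the compressed word problem in $\PSPACE$.
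We obtain a better bound.

\begin{corollary}
For all $p,q\neq 0$, the compressed word problem of the group $\langle a,t\mid ta^pt^{-1}=a^q\rangle$ lies in the counting hierarchy.
\end{corollary}
\begin{proof}
Let $P$ be the group of affine maps of $\mathbb{Q}$ generated by $x\mapsto x+1$ and $x\mapsto (q/p)x$. The natural map onto $P$ is injective on $\langle a\rangle$.
A compressed element of $P$ is a map $x\mapsto\lambda x+\mu$, where $\lambda$ and $\mu$ are quotients of integers given by arithmetic circuits of linear size.
It lies in the image of $\langle a^p\rangle$ if and only if $\lambda=1$ and $\mu\in p\Z$, and similarly for $a^q$.
By Theorem~\ref{Thm:Tree}(i), it suffices to decide equality and divisibility of such integers. Their signs and bits are computable in the counting hierarchy \cite{ABKM09}.
Division is in uniform $\mathsf{TC}^0$ \cite{HAB02}, so divisibility is in the counting hierarchy as well.
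\end{proof}

\section{The compressed word problem for groups of automorphisms}

We now apply Theorem~\ref{Thm:Tree} to the action of a group of automorphisms on a Bass--Serre tree.

\begin{theorem}\label{Thm:Kolchin}
Let $\Gamma$ be a finitely generated polynomially growing subgroup of $\Aut(F_n)$. Then the compressed word problem for $F_n\rtimes\Gamma$, and hence for $\Gamma$,
is decidable in deterministic polynomial time. The same holds for every finitely generated polynomially growing subgroup of $\Out(F_n)$.
\end{theorem}

The inductive step requires no assumption on growth. We write $\ad_w$ for the inner automorphism $u\mapsto wuw^{-1}$.

\begin{lemma}\label{Lem:Splitting}
Let $F$ be a finitely generated group with a one-edge free splitting $A*B$ or $A*\langle z\rangle$, and let $\Gamma\leq\Aut(F)$ be a finitely generated group that preserves it.
Then there is a randomized reduction of $\CWP(F\rtimes\Gamma)$ to $\CWP(A\rtimes\Lambda_A)$ and, in the first case, $\CWP(B\rtimes\Lambda_B)$.
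Here $\Lambda_A\leq\Aut(A)$ and $\Lambda_B\leq\Aut(B)$ are finitely generated groups consisting of restrictions of elements of $\Gamma^+=\Inn(F)\,\Gamma$.
If $F$ is free, the reduction is deterministic.
\end{lemma}
\begin{proof}
The centre of $F$ is trivial, so we identify $F$ with $\Inn(F)$. The map $(w,\gamma)\mapsto(\ad_w\gamma,\gamma)$ embeds $F\rtimes\Gamma$ in $\Gamma^+\times\Gamma^+$.
It therefore suffices to treat $\CWP(\Gamma^+)$.

Each vertex of the Bass--Serre tree $T$ is the only fixed point of its stabilizer in $F$. Hence $t_\gamma$ is unique, and $\gamma\mapsto t_\gamma$ is an action of $\Gamma^+$ on $T$ that extends the action of $F$.
Let $G\leq\Gamma^+$ be the subgroup, of index at most two, that preserves each of the two $F$-orbits of oriented edges. The group $F$ acts freely and transitively on each of these orbits.
So, for every oriented edge $e$ with origin $v$,
\[
G=F\rtimes G_e\qquad\mbox{and}\qquad G_v=F_v\rtimes G_e ,
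\]
where $F_v=F\cap G_v$. In particular $G_e$ and $G_v$ are finitely generated.

Apply Theorem~\ref{Thm:Tree} with $P_v=G_v$ and with $r_e$ the projection $G\to G_e$. Since $G_e$ is a retract of $G_v$, the problem $\CMP(G_v,G_e)$ reduces to $\CWP(G_v)$.
If $F$ is free then so is the kernel $F_v$, and part (ii) applies. It remains to treat the groups $G_v$.

Suppose that $F=A*B$, and let $e$ join the vertex $v$ fixed by $A$ to the vertex fixed by $B$. Every $\gamma\in G_e$ preserves $A$ and $B$, and is determined by its restrictions to them.
Let $\Lambda_A$ and $\Lambda_B$ be the groups of these restrictions. Then $G_v=A\rtimes G_e$ embeds in $(A\rtimes\Lambda_A)\times\Lambda_B$. The other vertex is symmetric.

Suppose that $F=A*\langle z\rangle$, and let $e$ join the vertex $v$ fixed by $A$ to $zv$. Every $\gamma\in G_e$ preserves $A$; let $\Lambda_A$ be the group of restrictions.
Since $\gamma$ fixes $v$ and $zv$, we have $\gamma(z)=za_\gamma$ with $a_\gamma\in A$, and $a_{\gamma\delta}=a_\gamma\,\gamma(a_\delta)$. Therefore
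\[
(a,\gamma)\mapsto\bigl((a,\gamma|_A),\,(a_\gamma,\gamma|_A)\bigr)
\]
embeds $G_v=A\rtimes G_e$ in $(A\rtimes\Lambda_A)\times(A\rtimes\Lambda_A)$. In both cases Lemma~\ref{Lem:Standard}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Kolchin}]
We use induction on $n$. For $n=1$ the groups are virtually cyclic. Let $n\geq 2$. By Lemmas~\ref{Lem:BFH} and~\ref{Lem:Standard}(ii), we may assume that $\Gamma$ preserves a one-edge free splitting.
Its factors $A$ and $B$ have rank less than $n$. The groups $\Lambda_A$ and $\Lambda_B$ of Lemma~\ref{Lem:Splitting} are finitely generated and polynomially growing.
The result for $F_n\rtimes\Gamma$ follows from that lemma and the induction hypothesis.

Now let $Q\leq\Out(F_n)$ be finitely generated and polynomially growing, and let $\Gamma$ be its full preimage in $\Aut(F_n)$. As in the proof of Lemma~\ref{Lem:Splitting}, a subgroup of finite index in $\Gamma$
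has the form $F_n\rtimes G_e$. So a subgroup of finite index in $Q$ is isomorphic to $G_e\leq\Gamma$, and the first part applies.
\end{proof}

The degree of the polynomial obtained depends on $n$. By Lemma~\ref{Lem:Standard}(iii), every finitely generated subgroup of $\Aut(F_n\rtimes\Gamma)$ has word problem decidable in polynomial time.

\begin{example}
For $i=1,2$, let $\varphi_i\in\Aut(F(x_1,x_2,x_3))$ fix $x_1$ and $x_2$ and send $x_3$ to $x_3x_i$. The group generated by $\varphi_1$, $\varphi_2$ and $\Inn(F_3)$ is polynomially growing, so
Theorem~\ref{Thm:Kolchin} applies to it. Formanek and Procesi \cite{FP92} showed that it is not linear. It contains $F_2\times F_2$, so it is not hyperbolic relative to abelian subgroups.
Neither Lemma~\ref{Lem:Standard}(iv) nor \cite{HR22} covers it.
\end{example}

For some \F-groups with infinitely many ends, Lemma~\ref{Lem:Splitting} applies to the whole automorphism group. This strengthens, for these groups, the word problem treated in \cite{Mac10} to its compressed form,
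with a randomized algorithm.

\begin{corollary}
Let $A$ and $B$ be one-ended \F-groups, each of which is abelian or has finite outer automorphism group. Then the compressed word problems of $\Aut(A*B)$ and $\Aut(A*\Z)$ are in $\BPP$.
\end{corollary}
\begin{proof}
Both automorphism groups are finitely generated \cite{Mac10}. They are generated by inner automorphisms, automorphisms of the factors, possibly an interchange of $A$ and $B$,
and the maps $z\mapsto za$ \cite{Gil87}. All of these preserve the given splitting. By Lemma~\ref{Lem:Splitting} it suffices to treat $A\rtimes\Aut(A)$.
If $A$ is abelian, this group is linear. Otherwise it contains $A\rtimes\Inn(A)\cong A\times A$ with finite index, and $\CWP(A)$ is decidable in polynomial time \cite{Mac10}.
\end{proof}

\section{The compressed word problem for endomorphisms}

The reduction in Lemma~\ref{Lem:Standard}(iii) works equally well for endomorphisms. We show that Theorem~\ref{Thm:Kolchin} does not, unless $\mathsf{P}=\PSPACE$.
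The compressed word problem of a monoid asks whether two SLPs represent the same element.

Let $\psi$ and $\pi$ be the endomorphisms of $F_3=F(a,b,x)$ that fix $a$ and $b$ and satisfy $\psi(x)=xa$ and $\pi(x)=1$.
The group generated by $\psi$ and $\Inn(F_3)$ is covered by Theorem~\ref{Thm:Kolchin}. Let $M\leq\End(F_3)$ be the monoid generated by this group and $\pi$.

\begin{theorem}\label{Thm:End}
The compressed word problem for $M$ is $\PSPACE$-complete.
\end{theorem}
\begin{proof}
Consider a word of length $N$ in $\psi^{\pm1}$, $\pi$, and the maps $\ad_s$ with $s\in\{a,b,x\}^{\pm1}$. Let $\mu_i$ be the product of the letters $\psi^{\pm1}$ and $\pi$ among its first $i$ letters.
Since $\theta\,\ad_u=\ad_{\theta(u)}\,\theta$ for every endomorphism $\theta$, the word equals $\ad_w\,\mu_N$. Here $w$ is the product of the elements $\mu_i(s)$, over the positions $i$ that hold a letter $\ad_s$.
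Each $\mu_i$ fixes $a$ and $b$ and sends $x$ to $xa^k$ or $a^k$, with $|k|\leq N$. So words for the images of $a,b,x$ can be computed in logarithmic space.
The word problem of $F_3$ is in logarithmic space \cite{LZ77}, and therefore so is that of $M$. It follows that the compressed word problem is in $\PSPACE$.

For hardness we simulate Boolean gates by commutators, an idea used for compressed words in \cite{Loh06,BFLW22}. For $u,v\in F_3$ put
\begin{align*}
\mathrm{And}(u,v)&=\omega(a,b,u,v)\,\omega(a,b,1,1)^{-1},\\
\mathrm{Or}(u,v)&=\mathrm{And}\bigl([u,v],\,\mathrm{And}([u,ava^{-1}],[u,bvb^{-1}])\bigr).
\end{align*}
By Lemma~\ref{Lem:Pairing}, $\mathrm{And}(u,v)=1$ if and only if $u=v=1$. Also, $\mathrm{Or}(u,v)=1$ if and only if $u=1$ or $v=1$.
Indeed, suppose that $u,v\neq 1$ and that all three commutators vanish. Then $v$, $ava^{-1}$ and $bvb^{-1}$ lie in the centralizer of $u$.
This is a malnormal cyclic subgroup, so it contains both $a$ and $b$, which is impossible.

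We reduce from quantified subset sum, which is $\PSPACE$-complete \cite{Tra06}. The input consists of numbers $s_1,\ldots,s_n,K$ in binary and quantifiers $Q_1,\ldots,Q_n$. The question is whether
\[
Q_1\epsilon_1\in\{0,1\}\ \cdots\ Q_n\epsilon_n\in\{0,1\}:\quad \epsilon_1s_1+\cdots+\epsilon_ns_n=K .
\]
Put $U_n=x$ and
\[
U_{i-1}=\begin{cases}
\mathrm{And}(U_i,\psi^{s_i}(U_i)) & \mbox{if } Q_i=\forall,\\
\mathrm{Or}(U_i,\psi^{s_i}(U_i)) & \mbox{if } Q_i=\exists.
\end{cases}
\]
The endomorphism $h_k=\pi\psi^k$ fixes $a$ and $b$, sends $x$ to $a^k$, and satisfies $h_k\psi^s=h_{k+s}$. By downward induction on $i$, for every $k\in\Z$,
\[
h_k(U_i)=1\iff Q_{i+1}\epsilon_{i+1}\cdots Q_n\epsilon_n:\ k+\textstyle\sum_{j>i}\epsilon_js_j=0 .
\]
So the instance is true if and only if $h(U_0)=1$, where $h=h_{-K}$.

Since $\ad_{\psi^s(U)}=\psi^s\,\ad_U\,\psi^{-s}$, we can construct SLPs over the generators of $M$ for $\ad_{U_0}$ and for $h$ in polynomial time.
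Finally, $h\,\ad_{U_0}=\ad_{h(U_0)}\,h$. This equals $h$ if and only if $h(U_0)$ commutes with $a$ and $b$, that is, if and only if $h(U_0)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKM09} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen and P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38 (2009).

\bibitem{BCFLS95} L.~Babai, G.~Cooperman, L.~Finkelstein, E.~Luks and \'A.~Seress. Fast Monte Carlo algorithms for permutation groups. \emph{J. Comput. System Sci.} 50 (1995).

\bibitem{BFLW22} L.~Bartholdi, M.~Figelius, M.~Lohrey and A.~Wei{\ss}. Groups with ALOGTIME-hard word problems and PSPACE-complete compressed word problems. \emph{ACM Trans. Comput. Theory} 14 (2022).

\bibitem{BFH05} M.~Bestvina, M.~Feighn and M.~Handel. The Tits alternative for $\Out(F_n)$ II: a Kolchin type theorem. \emph{Ann. of Math.} 161 (2005). arXiv:math/9712218.

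\bibitem{DK13} V.~Diekert and J.~Kausch. Logspace computations in graph products. arXiv:1309.1290.

\bibitem{FP92} E.~Formanek and C.~Procesi. The automorphism group of a free group is not linear. \emph{J. Algebra} 149 (1992).

\bibitem{Gil87} N.~D. Gilbert. Presentations of the automorphism group of a free product. \emph{Proc. London Math. Soc.} 54 (1987).

\bibitem{HL11} N.~Haubold and M.~Lohrey. Compressed word problems in HNN-extensions and amalgamated products. \emph{Theory Comput. Syst.} 49 (2011). arXiv:0811.3303.

\bibitem{HLM12} N.~Haubold, M.~Lohrey and C.~Mathissen. Compressed decision problems for graph products and applications to (outer) automorphism groups. \emph{Internat. J. Algebra Comput.} 22 (2012).

\bibitem{HAB02} W.~Hesse, E.~Allender and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. System Sci.} 65 (2002).

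\bibitem{HLS24} D.~Holt, M.~Lohrey and S.~Schleimer. Compressed decision problems in hyperbolic groups. \emph{Groups Geom. Dyn.} 18 (2024).

\bibitem{HR22} D.~Holt and S.~Rees. The compressed word problem in relatively hyperbolic groups. \emph{J. Algebra} 607 (2022). arXiv:2005.13917.

\bibitem{Iva98} S.~V. Ivanov. On certain elements of free groups. \emph{J. Algebra} 204 (1998).

\bibitem{Lee02} D.~Lee. On certain C-test words for free groups. \emph{J. Algebra} 247 (2002). arXiv:math/0103108.

\bibitem{LZ77} R.~J. Lipton and Y.~Zalcstein. Word problems solvable in logspace. \emph{J. ACM} 24 (1977).

\bibitem{Loh06} M.~Lohrey. Word problems and membership problems on compressed words. \emph{SIAM J. Comput.} 35 (2006).

\bibitem{Loh14} M.~Lohrey. \emph{The Compressed Word Problem for Groups}. Springer, 2014.

\bibitem{Loh21} M.~Lohrey. Complexity of word problems for HNN-extensions. arXiv:2107.01630.

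\bibitem{LS07} M.~Lohrey and S.~Schleimer. Efficient computation in groups via compression. In \emph{CSR 2007}, LNCS 4649.

\bibitem{Mac10} J.~Macdonald. Compressed words and automorphisms in fully residually free groups. \emph{Internat. J. Algebra Comput.} 20 (2010).

\bibitem{Pla94} W.~Plandowski. Testing equivalence of morphisms on context-free languages. In \emph{ESA 1994}, LNCS 855.

\bibitem{Sch08} S.~Schleimer. Polynomial-time word problems. \emph{Comment. Math. Helv.} 83 (2008).

\bibitem{Tra06} S.~Travers. The complexity of membership problems for circuits over sets of integers. \emph{Theoret. Comput. Sci.} 369 (2006).

\bibitem{Wei16} A.~Wei{\ss}. A logspace solution to the word and conjugacy problem of generalized Baumslag--Solitar groups. In \emph{Algebra and Computer Science}, Contemp. Math. 677 (2016).

\end{thebibliography}

\end{document}
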